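\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\1{{\mathds 1}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\XX{{\mathbb X}}
\def\rd{{\mathrm d}}
\def\re{{\mathrm e}}
\def\ri{{\mathrm i}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\eps{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\diag}{diag}

\title{Prescribing the edge spectrum of a junction in a channel}
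\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A junction between two gapped families of Hill's or Schr\"odinger operators in a channel is known to carry edge states if their indices differ. We prove that there is no other obstruction. On any compact part of the gap, a suitable junction potential has exactly as many edge states as the indices require, and none if they agree. In dimension $d \ge 2$, every edge spectrum with the correct spectral flow occurs, multiplicities included.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

According to bulk-edge correspondence, two insulators with different indices cannot be joined without creating states in their common gap. Gontier~\cite{Gon22} proved this for continuous operators in a channel, with no periodicity assumption along the channel. His theorem counts edge states with signs. It does not say whether states of opposite signs can be cancelled, nor whether two materials with the same index admit an insulating junction. We show in this paper that both answers are positive. For Schr\"odinger operators, we also determine all possible edge spectra.

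Signed counts for dislocations go back to~\cite{Dro,Gon20}. After~\cite{Gon22}, Gontier and Tauber~\cite{GT} gave lower bounds on the number of zero modes of one-dimensional junctions with symmetries. Kellendonk and Stoiber~\cite{KS} and Bal~\cite{Bal} computed how the signed count depends on boundary and transmission conditions. These results concern the index and the states that it protects. In the opposite direction, a family with vanishing index can be made invertible by finite rank perturbations, as in the theory of spectral sections of Melrose and Piazza~\cite{MP}. Such perturbations are non-local and do not describe a junction. Here we only modify the {\em potential}, in a bounded region.

\medskip

We work in the two settings of~\cite{Gon22}. In both, $H_t = -\Delta + V_t$, and $t \mapsto V_t$ is continuous from $\TT := \R/\Z$ to $L^\infty$.
\begin{itemize}
\item In the {\bf Hill case}, $H_t$ acts on $L^2(\R, \C^n)$, and $V_t(x)$ is a hermitian matrix.
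\item In the {\bf Schr\"odinger case}, $H_t$ acts on $L^2(\R \times \TT^{d-1}, \C)$ with $d \ge 2$, and $V_t(x,y)$ is real-valued.
\end{itemize}
We fix two such families $H_{L,t}$ and $H_{R,t}$, and an interval $(a,b)$ which is disjoint from their spectra for all $t$. A {\bf junction} is a family $H_t = -\Delta + V_t$ of the same type such that, for some $X > 0$ and all $t$,
\[
V_t = V_{L,t} \quad \text{for } x < -X, \qquad V_t = V_{R,t} \quad \text{for } x > X.
\]
Its spectrum in $(a,b)$ is discrete. We write $\Sf(H_t, E)$ for its spectral flow through $E \in (a,b)$, where downward crossings count positively. The index $\cI$ of a bulk family is the spectral flow of its Dirichlet restriction to $\{x > 0\}$. The main theorem of~\cite{Gon22} is that, for every junction and every $E \in (a,b)$,
\begin{equation} \label{eq:gontier}
\Sf(H_t, E) = \nu, \qquad \text{where} \quad \nu := \cI(H_{R,t}, E) - \cI(H_{L,t}, E),
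\end{equation}
and $\nu$ does not depend on $E$.\footnote{It is stated there for the potentials $\chi V_{L,t} + (1-\chi) V_{R,t}$ with $\chi$ a switch function, and for $C^1$ families in the Schr\"odinger case. The form~\eqref{eq:gontier} follows, since spectral flows are stable under compactly supported, and under uniformly small, changes of the potential.} Our first result shows that this count can be achieved without any cancellation, at all energies of a given interval simultaneously.

\begin{theorem}[Optimal junctions] \label{th:optimal}
Consider the Hill case or the Schr\"odinger case. Let $I = [\alpha, \beta] \subset (a,b)$ with $\alpha < \beta$, let $\Lambda > \beta - \alpha$ and let $E_* \in \R$. There is a junction whose eigenvalues in $I$ are simple, and such that
\begin{equation} \label{eq:ladder}
\forall t \in \TT, \quad \sigma(H_t) \cap I = (E_* - \nu \Lambda t + \Lambda \Z) \cap I.
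\end{equation}
As a consequence,
\[
\boxed{ \min_{\text{\rm junctions}} \ \sup_{E \in I} \ \sum_{t \in \TT} \dim \Ker (H_t - E) = |\nu|. }
\]
In particular, there is a junction with no spectrum in $I$ for any $t$ if and only if the left and right indices are equal.
\end{theorem}

Much more is true in the Schr\"odinger case. A {\bf diagram of flow $w \in \Z$} is a family of continuous functions $\lambda_j : \R \to \R$, $j \in \Z$, with
\[
\lambda_j(t) \le \lambda_{j+1}(t), \qquad \lim_{j \to \pm \infty} \lambda_j(t) = \pm \infty, \qquad \lambda_j(t+1) = \lambda_{j-w}(t).
\]
A junction {\bf realises} the diagram on $I$ if, for all $t$, the eigenvalues of $H_t$ in $I$, repeated with multiplicity, are exactly those $\lambda_j(t)$ which lie in $I$.

\begin{theorem}[All possible edge spectra] \label{th:diagram}
In the Schr\"odinger case, with $I$ as above, a diagram of flow $w$ is realised on $I$ by some junction if and only if
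\[
\boxed{ w = \cI(H_{R,t}, E) - \cI(H_{L,t}, E). }
\]
\end{theorem}

The ``only if'' part is~\eqref{eq:gontier}. The ``if'' part allows for instance flat bands and crossings of any multiplicity. It fails in the Hill case, where multiplicities are at most $n$. Its proof rests on the fact that, for $d \ge 2$, potentials can imitate non-local operators. We call {\bf local potential} a continuous map $t \mapsto W_t \in L^\infty$, real-valued and supported in a compact set independent of $t$. An operator is {\bf real} if it commutes with complex conjugation.

\begin{theorem}[Potentials imitate compact operators] \label{th:imitate}
Let $d \ge 2$, and let $\Omega = \R \times \TT^{d-1}$ or $\Omega = \TT^d$. Let $(K_t)_{t \in \TT}$ be a norm-continuous family of real compact self-adjoint operators on $L^2(\Omega)$. There are local potentials $W^k$ such that
\[
\lim_{k \to \infty} \ \sup_{t \in \TT} \left\| (-\Delta + W^k_t - \ri)^{-1} - (-\Delta + K_t - \ri)^{-1} \right\| = 0.
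\]
\end{theorem}

Several ideas in the proofs come from elsewhere. We pass from approximate to exact spectra with a parametric form of the Arnol'd--Colin de Verdi\`ere transversality method~\cite{CdV}. In the Hill case we approximate point interactions by potentials, as was done for a single scalar interaction in~\cite{CS,ENZ}. We also use that a thin well with a zero-energy resonance lets waves through, see~\cite{GH}. Finally, non-local limits of local operators are known for diffusion functionals in dimension three~\cite{CES}, where the limits are Markovian. Theorem~\ref{th:imitate} has no sign constraint and includes $d = 2$.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains the tools common to both settings. We prove Theorem~\ref{th:optimal} for Hill's operators in Section~\ref{sec:Hill}. Section~\ref{sec:Schrodinger} proves Theorem~\ref{th:imitate}, and then Theorem~\ref{th:diagram}. The latter gives~\eqref{eq:ladder} in the Schr\"odinger case, with $\lambda_j(t) = E_* + \Lambda(j - \nu t)$.

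\subsection*{Notation of the paper}
We set $R(A) := (A - \ri)^{-1}$. A {\em loop} of self-adjoint operators is a family $(A_t)_{t \in \TT}$ with $t \mapsto R(A_t)$ norm-continuous. We write $A^k \to A$ if $\sup_t \| R(A^k_t) - R(A_t) \| \to 0$. Replacing $\ri$ by another non-real number gives the same notion. All limits and all $o(\cdot)$, $O(\cdot)$ are uniform in $t$. We write $I \Subset I'$ if $I$ lies in the interior of $I'$, and $[F] := |F\ket\bra F|$ for the rank one operator, or form, $\psi \mapsto |\bra F, \psi \ket|^2$.

\section{Preliminary facts} \label{sec:prelim}

\subsection{Bounded perturbations}

\begin{lemma} \label{lem:bounded}
If $A^k \to A$, and if $B_t$ is uniformly bounded with ${\rm Im}\, B_t \le 0$, then $R(A^k + B) - R(A+B) \to 0$ in norm.
\end{lemma}

\begin{proof}
Both resolvents have norm at most $1$, and their difference equals
\[
\left(1 - R(A^k + B) B\right) \left(R(A^k) - R(A)\right) \left(1 - B R(A+B)\right). \qedhere
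\]
\end{proof}

\subsection{Labelled eigenvalues, and spectral flow} \label{ssec:label}

Let $M_t$ be a loop with discrete spectrum in $(a,b)$. A {\bf labelling} on $[\alpha, \beta] \subset (a,b)$ is a family of continuous functions $\mu_j : \R \to [\alpha, \beta]$, non-decreasing in $j \in \Z$, with two properties. Locally in $t$, we have $\mu_j = \alpha$ for $j \ll 0$ and $\mu_j = \beta$ for $j \gg 0$. The $\mu_j(t)$ in $(\alpha, \beta)$ are the eigenvalues of $M_t$ in this interval, with multiplicity.

The following facts are standard. Labellings exist locally in $t$: one orders the eigenvalues in a slightly larger interval with endpoints outside the spectrum, and truncates them. They are unique up to a shift of $j$, so they exist globally, and they follow homotopies of $M$ continuously. By uniqueness, $\mu_j(t+1) = \mu_{j-w}(t)$ for some $w \in \Z$, and $w$ is the spectral flow.

For a junction we have $w = \nu$ by~\eqref{eq:gontier}, which is the ``only if'' part of Theorem~\ref{th:diagram}. If $\nu \neq 0$, each of $\mu_1, \dots, \mu_{|\nu|}$ takes every value $E \in (\alpha, \beta)$ at some $t \in \R$. So $\sum_{t \in \TT} \dim \Ker(H_t - E) \ge |\nu|$. A junction with simple eigenvalues~\eqref{eq:ladder} achieves equality for all $E \in I$, provided that for $\nu = 0$ we choose $E_* + \Lambda \Z$ disjoint from $I$. Theorem~\ref{th:optimal} is therefore reduced to its first assertion.

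\subsection{From approximate spectra to exact ones}

A limit of junctions has discrete spectrum in $(a,b)$, and it is real in the Schr\"odinger case.

\begin{lemma} \label{lem:tuning}
Let $M$ be a limit of junctions, let $I \Subset I' \subset (a,b)$ be compact intervals, and set $\Pi_t := \1_{I'}(M_t)$. Assume one of the following.
\begin{enumerate}
\item[(i)] All $\Pi_t$ have rank at most one.
\item[(ii)] We are in the Schr\"odinger case and, for each $t$, every real self-adjoint operator on $\Ran \Pi_t$ equals $\Pi_t W \Pi_t$ for some bounded, compactly supported, real function $W$.
\end{enumerate}
Then there is a junction which has, for all $t$, the same eigenvalues in $I$ as $M_t$, with the same multiplicities.
\end{lemma}

\begin{proof}
In case (i) the surjectivity in (ii) holds as well, with the word ``real'' omitted for operators: take multiples of $\1_{|x| < X}$ with $X$ large.

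By compactness, we can cover $\TT$ by closed arcs $C_j \Subset C_j'$, $1 \le j \le m$, and find intervals $I_j = [\alpha - r_j, \beta + r_j] \subset I'$ and finite dimensional spaces $\cW_j$ of functions $W$ as above, with the following properties for $t \in C_j'$. The endpoints of $I_j$ are not in $\sigma(M_t)$. With $P_j := \1_{I_j}(M_t)$, the map $W \mapsto P_j W P_j$ is a bijection from $\cW_j$ to the (real) self-adjoint operators on $\Ran P_j$. We number the arcs so that $I_1 \supset I_2 \supset \cdots \supset I_m$.

For $t \in C_j'$ and $H$ close to $M_t$ in the resolvent sense, set $\widetilde P_j := \1_{I_j}(H)$ and define, on $\Ran P_j$,
\[
U_j := \widetilde P_j P_j (P_j \widetilde P_j P_j)^{-1/2}, \qquad \Psi_{j,t}(H) := U_j^* H U_j - M_t.
\]
The map $U_j$ is unitary onto $\Ran \widetilde P_j$. So if $\Psi_{j,t}(H) = 0$, then $H$ and $M_t$ have the same eigenvalues in $I_j$. We claim that, for $l < j$ and $t \in C_l' \cap C_j'$,
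\begin{equation} \label{eq:hereditary}
\Psi_{l,t}(H) = 0 \quad \Longrightarrow \quad \Psi_{j,t}(H) = 0.
\end{equation}
Indeed, $U_l$ then intertwines $M_t$ and $H$, so $\widetilde P_j = U_l P_j U_l^*$ and
\[
\widetilde P_j P_j = (U_l P_j) \cdot P_j (P_l \widetilde P_l P_l)^{1/2} P_j .
\]
The last factor is positive definite on $\Ran P_j$. Uniqueness of the polar decomposition gives $U_j = U_l P_j$, and~\eqref{eq:hereditary} follows.

Let $H^k \to M$ be junctions. The Cauchy formulas for $\widetilde P_j$ and $H \widetilde P_j$ show that $W \mapsto \Psi_{j,t}(H_t^k + W)$ converges to $W \mapsto \Psi_{j,t}(M_t + W)$ in $C^1$, on a fixed small ball of $\cW_j$. The limit vanishes at $W = 0$. Its differential there is the bijection $W \mapsto P_j W P_j$, because $P_j U_j = (P_j \widetilde P_j P_j)^{1/2} = P_j + O(\|W\|^2)$. By the contraction principle, for $k$ large, the equation $\Psi_{j,t}(H_t^k + W) = 0$ has a unique solution $W_t^k$ in a fixed smaller ball. This solution is continuous in $t \in C_j'$, and tends to $0$ as $k \to \infty$. Take $\chi_j$ continuous, supported in $C'_j$ and equal to $1$ on $C_j$, and replace $H^k_t$ by $H^k_t + \chi_j(t) W^k_t$. These are again junctions converging to $M$, and now $\Psi_{j,t}(H_t^k) = 0$ on $C_j$.

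We do this for $j = 1, \dots, m$ in turn. If $t \in C_l \cap C_j'$ with $l < j$, then~\eqref{eq:hereditary} and uniqueness give $W_t^k = 0$ at step $j$. So no step undoes an earlier one, and the final $H^k$ is as required for $k$ large.
\end{proof}

\section{Junctions of Hill's operators} \label{sec:Hill}

We write $\Tr \psi(x) := (\psi(x), \psi'(x)) \in \C^{2n}$, and
\[
J := \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \quad \omega(u,v) := \bra u, Jv \ket, \quad G := \{ T : \ T^* J T = J, \ \det T = 1 \}.
\]
The group $G \simeq {\rm SU}(n,n)$ is connected. If $T^* J T = J$, we denote by $M_t(T)$ the self-adjoint operator $-\partial_{x}^2 + V_{L,t} \1_{x<0} + V_{R,t} \1_{x>0}$, acting on the $\psi \in H^2(\R \setminus \{0\})$ with $\Tr \psi(0^+) = T \Tr \psi(0^-)$.

\subsection{Loops of point interactions}

\begin{lemma} \label{lem:point}
If $t \mapsto T_t$ is a null-homotopic loop in $G$, then $M_t(T_t)$ is a limit of junctions.
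\end{lemma}

\begin{proof}
Call a loop $T_t$ {\em thin} if there are $\eps_k \to 0$ and continuous loops $Q^k_t$ of bounded hermitian potentials on $(0, \eps_k)$, whose transfer matrices $T^k_t(z)$ converge to $T_t$ for $z = \pm \ri$. Products and uniform limits of thin loops are thin.

\medskip
\underline{Step 1: null-homotopic loops are thin.} For a loop of hermitian matrices $B_t$, the potentials $B_t/\eps_k$ show that the lower shear $\left(\begin{smallmatrix} 1 & 0 \\ B_t & 1 \end{smallmatrix}\right)$ is thin. The constant potential $-p^2$ on an interval of length $\pi/(2p)$ has transfer matrix
\[
Z_p = \begin{pmatrix} O(p^{-2}) & p^{-1} + O(p^{-3}) \\ -p + O(p^{-1}) & O(p^{-2}) \end{pmatrix}.
\]
For $s > 0$ we have $Z_p Z_{sp} \to -\diag(s, s^{-1})$ as $p \to \infty$, so this constant loop is thin. Next, $-\diag(p, p^{-1}) Z_p \to -J$, so $-J$ and $J = (-J)^3$ are thin. Conjugating by $J$, we see that upper shears are thin.

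The Lie algebra of $G$ consists of the matrices $\left(\begin{smallmatrix} A & B \\ C & -A^* \end{smallmatrix}\right)$ with $B, C$ hermitian and $A$ of real trace. The commutator of an upper and a lower generator is $\diag(BC, -CB)$, and the products $BC$ span over $\R$ all matrices of real trace. So the shears generate $G$, and all constant loops are thin. Also, the $G$-conjugates of the lower generators span an ideal which contains both kinds of generators, hence the whole Lie algebra. Choose a basis $X_1, \dots, X_N$ among these conjugates. Any loop close to the identity can be written $\prod_l \exp(s_l(t) X_l)$ with $s_l$ continuous, so it is thin. A null-homotopic loop is a finite product of such loops.

\medskip
\underline{Step 2: convergence.} Let $H^k_t$ have potential $V_{L,t}$ on $x < 0$, $Q_t^k$ on $S := (0, \eps_k)$, and $V_{R,t}$ on $x > \eps_k$. Let $Y_z$ be the $n \times 2n$ matrix solution of $-Y'' + Q_t^k Y = zY$ on $S$ with $\Tr Y_z(0) = 1$. For $z = \pm \ri$, Green's identity gives
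\[
2 \| Y_z v \|_{L^2(S)}^2 = \left| \omega(T_t^k(z) v, T_t^k(z) v) - \omega(v,v) \right| = o(1) |v|^2.
\]
Let $\|F\| = 1$ and $\psi := R(H^k_t) F$. The norm of $\psi$ in $H^2(\R \setminus \overline S)$ is $O(1)$. On $S$, variation of constants reads
\[
\Tr \psi(x) = \Tr Y_\ri(x) \Big( \Tr \psi(0) + J \int_0^x Y_{-\ri}^* F \Big).
\]
Hence $\| \psi \|_{L^2(S)} = o(1)$ and $\Tr \psi(\eps_k) = T_t \Tr \psi(0) + o(1)$. Replace $\psi$ on $S$ by its tangent line at $\eps_k$, and add a function of size $o(1)$ in $H^2(\R^+)$ to satisfy the matching condition exactly. We obtain $\widetilde \psi$ in the domain of $M_t(T_t)$, with $\widetilde \psi = \psi + o(1)$ and $(M_t(T_t) - \ri) \widetilde \psi = \1_{\R \setminus S} F + o(1)$ in $L^2$. Since $\| R(M_t(T_t)) \1_S \| \to 0$, this gives $\psi = R(M_t(T_t)) F + o(1)$, uniformly in $F$.
\end{proof}

\subsection{The planes of decaying solutions}

Let $H_t$ be one of the two bulk families. For $z \notin \sigma(H_t)$, let $\ell_t^\pm(z) \subset \C^{2n}$ be the Cauchy data at $0$ of the solutions which are square integrable at $\pm \infty$. We recall from~\cite[Section 2]{Gon22} that for real $z$ these spaces are Lagrangian, and $\ell^+_t(z) \oplus \ell^-_t(z) = \C^{2n}$. We also recall Leray's theorem, in the form given there: in the splitting $\C^{2n} = \Ker(J - \ri) \oplus \Ker(J + \ri)$, the Lagrangian planes are the graphs of the unitaries. We fix orthonormal bases and see these as elements of ${\rm U}(n)$.

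The planes $\ell_t^\pm(z)$ are continuous in $(t,z)$ and analytic in $z$. Indeed, let $\phi$ vanish on $\R^-$ and be smooth with compact support on $[0, \infty)$, with $\Tr \phi(0^+) = v$. Set $\psi := \phi - (H_t - z)^{-1} \1_{x>0} (-\phi'' + (V_t - z) \phi)$. Then $v = \Tr \psi(0^+) - \Tr \psi(0^-)$ is the decomposition of $v$.

We need transversality at different energies as well:
\begin{equation} \label{eq:transverse}
\forall E, E' \in (a,b), \quad \ell^+_t(E) \cap \ell^-_t(E') = \{0\}.
\end{equation}
Otherwise, gluing two solutions would give $0 \neq \psi \in H^2(\R)$ with $\| (H_t - \frac{E+E'}{2}) \psi \| = \frac{|E - E'|}{2} \| \psi \|$. This is impossible, as $\frac{E+E'}{2}$ is at distance more than $\frac{|E - E'|}{2}$ from $\sigma(H_t)$.

\subsection{Proof of Theorem~\ref{th:optimal} in the Hill case}

Fix $E_0 \in I$, and $I' = [\alpha', \beta']$ with $I \Subset I' \subset (a,b)$ and $\beta' - \alpha' < \Lambda$.

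\medskip
\underline{Step 1: reducing the dependence on the energy.} For $s \ge 1$, let $S_{R,t}$ act as $s$ on $\ell^+_{R,t}(E_0)$ and as $s^{-1}$ on $\ell^-_{R,t}(E_0)$. Let $S_{L,t}$ act as $s$ on $\ell^-_{L,t}(E_0)$ and as $s^{-1}$ on $\ell^+_{L,t}(E_0)$. These are loops in $G$, and letting $s \to 1$ shows that they are null-homotopic. Let $\cU_R(t,E)$ and $\cU_L(t,E)$ be the unitaries of the planes $S_{R,t} \ell^+_{R,t}(E)$ and $S_{L,t} \ell^-_{L,t}(E)$.

By~\eqref{eq:transverse}, $\ell^+_{R,t}(E)$ is the graph of a map from $\ell^+_{R,t}(E_0)$ to $\ell^-_{R,t}(E_0)$, and $S_{R,t}$ multiplies this map by $s^{-2}$. The same holds on the left. So we can fix $s$ so large that the unitary
\[
X(t,E) := \cU_R(t,E_0)^{-1} \cU_R(t,E) \, \cU_L(t,E)^{-1} \cU_L(t,E_0)
\]
is as close to $1$ as we wish on $\TT \times I'$. For $\theta \in \R$, set $D_\theta := \diag(\re^{\ri \theta}, -1, \dots, -1)$ and
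\[
B_{t,\theta} := \cU_R(t,E_0) D_\theta \, \cU_L(t,E_0)^{-1}, \qquad T_{t,\theta} := S_{R,t}^{-1} (1 \oplus B_{t,\theta}) S_{L,t}.
\]
Here $1 \oplus B$ refers to the splitting by the eigenspaces of $J$. It preserves $\omega$, and sends the graph of $\cU$ to the graph of $B \cU$. Therefore
\[
\dim \Ker (M_t(T_{t,\theta}) - E) = \dim \left( T_{t,\theta} \ell^-_{L,t}(E) \cap \ell^+_{R,t}(E) \right) = \dim \Ker (X(t,E) - D_\theta).
\]
Write $X$ in blocks along $\C \oplus \C^{n-1}$, and define $\Theta(t,E)$, with $|\Theta| < 1$, by
\[
\re^{\ri \Theta} := X_{11} - X_{12} (X_{22} + 1)^{-1} X_{21}.
\]
For $v := -(X_{22}+1)^{-1} X_{21}$ we have $X (1, v) = (\re^{\ri \Theta}, -v)$, so $\Theta$ is real. By the Schur complement formula, $E \in I'$ is an eigenvalue of $M_t(T_{t,\theta})$ iff $\Theta(t,E) \in \theta + 2 \pi \Z$, and it is then simple.

\medskip
\underline{Step 2: monotonicity.} The function $\Theta(t, \cdot)$ is analytic, and the last criterion remains valid, in a complex neighbourhood of $I'$. All $M_t(T_{t,\theta})$ are self-adjoint, so $\Theta(t,E) \notin \R$ for $E \notin \R$. This excludes real critical points. Hence $\partial_E \Theta$ has a constant sign $\varsigma = \pm 1$ on $\TT \times I'$.

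We now extend $\Theta(t, \cdot)$ from $I'$ to a continuous function on $\R$, by requiring that it is affine on $[\beta', \alpha' + \Lambda]$ and that $\Theta(t, E + \Lambda) = \Theta(t,E) + 2 \pi \varsigma$. Since $|\Theta| < 1$ on $I'$, the extension is strictly monotone.

\medskip
\underline{Step 3: choice of the loop.} For $w \in \Z$, set $\theta(t) := \Theta(t, E_* - w \Lambda t)$. Then $\theta(t+1) = \theta(t) - 2 \pi \varsigma w$. So $B_{t,\theta(t)}$ is a loop in ${\rm U}(n)$, and we can choose $w$ so that its determinant has winding number $0$. This loop is then null-homotopic. Along a null-homotopy, the determinant has a continuous argument $\phi$, and $\re^{-\ri \phi/(2n)}(1 \oplus B) \in G$. So $T_t := \re^{-\ri \phi(t)/(2n)} T_{t,\theta(t)}$ is a null-homotopic loop in $G$.

The scalar factor does not affect the eigenvalues. Those of $M_t(T_t)$ in $I'$ are thus simple, and are the points of $(E_* - w \Lambda t + \Lambda \Z) \cap I'$. There is at most one of them. Lemmas~\ref{lem:point} and~\ref{lem:tuning} give a junction with the same eigenvalues in $I$. Its spectral flow is $w$, so $w = \nu$ by~\eqref{eq:gontier}. \qed

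\section{The Schr\"odinger case} \label{sec:Schrodinger}

Let $\Gamma := \TT^{d-1}$ and $\Omega := \XX \times \Gamma$, with $\XX = \R$ or $\XX = \TT$. We say that a loop is {\bf attainable} if it is a limit of loops $-\Delta + W^k_t$ with $W^k$ local potentials. Limits of attainable loops are attainable. We first aim at non-local interactions carried by one cross-section, defined as form sums.

\medskip
\noindent {\bf Property $(P_d)$.} {\em Let $f$ be a real trigonometric polynomial on $\Gamma$, let $c : \TT \to \R$ be continuous with $c \ge 0$ or $c \le 0$, and let $r > 0$. Then $-\Delta + c_t [\delta_0 \otimes f]$ is attainable on $\R \times \Gamma$, with potentials supported in $\{|x| \le r\}$.}
\medskip

We prove $(P_2)$ in Lemma~\ref{lem:wire}. Lemma~\ref{lem:channel} shows that $(P_d)$ implies Theorem~\ref{th:imitate} in dimension $d$, and Lemma~\ref{lem:sheet} shows that the latter implies $(P_{d+1})$. Theorem~\ref{th:imitate} follows by induction.

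\subsection{Elimination of an auxiliary mode}

Let $A \ge 0$ act on $\cH_1$, with form domain $\cV$. Let $K$ and $Y$ be bounded hermitian forms on $\cV$, with $K$ of finite rank and $\| R(A+K) \|_{\cV^* \to \cV} \le C_0$. Let $D$ be self-adjoint and bounded from below on $\cH_2$, and let $C : \cV \to \cH_2$ be bounded.

\begin{lemma} \label{lem:schur}
Let $\cA$ be a self-adjoint operator with form $\left(\begin{smallmatrix} A + Y & C^* \\ C & D \end{smallmatrix}\right)$, and set
\[
\eps := \| Y \|_{\cV \to \cV^*} + \| R(D) \| + \| C^* R(D) C + K \|_{\cV \to \cV^*}.
\]
Then $R(\cA) = R(A+K) \oplus 0 + O(\sqrt{\eps})$ as $\eps \to 0$, with constants depending only on $C_0$.
\end{lemma}

\begin{proof}
With $N := R(D)$ and $S := A + Y - \ri - C^* N C$, we have
\begin{equation} \label{eq:schur}
R(\cA) = \begin{pmatrix} S^{-1} & -S^{-1} C^* N \\ -N C S^{-1} & N + N C S^{-1} C^* N \end{pmatrix}.
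\end{equation}
Here $S^{-1} = R(A+K) + O(\eps)$ as a map from $\cV^*$ to $\cV$. Since $N^*N = NN^* = {\rm Im}\, N$ and $K$ is hermitian, $\| NC \|^2 = \| C^* N \|^2 = \| {\rm Im}\, C^* N C \| \le \eps$.
\end{proof}

\subsection{A transparent wire in dimension two}

We place a deep and narrow well along $\{x = 0\}$, chosen so that slow waves cross it unchanged. The well also guides fast waves around the circle $\Gamma$, and one of these mediates the non-local interaction.

\begin{lemma} \label{lem:wire}
Property $(P_2)$ holds.
\end{lemma}

\begin{proof}
\underline{Step 1: the well.} Let $U := -4 \pi^2 \1_{[-1/2, 1/2]}$. The operator $-\partial_x^2 + U$ has a zero-energy solution $u_0$, equal to $-\cos(2 \pi x)$ in the well and to $1$ outside. As $u_0$ has two zeros, there are exactly two eigenvalues $-\eta_1^2 < -\eta_2^2 < 0$, with real normalised eigenfunctions $u_1$ and $u_2$. We have
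\[
\pi < \eta_2 < \eta_1 < 2 \pi.
\]
Indeed, the odd solution at energy $-\pi^2$ has logarithmic derivative $\sqrt3 \pi \cot(\sqrt3 \pi/2) < -\pi$ at $x = 1/2$. It thus vanishes at some $x > 1/2$, which gives $\eta_2 > \pi$.

On $(1,2)$, the products $u_0 u_2$, $u_0 u_1$, $u_2^2$, $u_1 u_2$, $u_1^2$ are therefore exponentials with distinct rates, and are linearly independent. So there are bounded real functions $g_0, g_1$, supported in $[1,2]$, such that for $j,l \in \{1,2\}$,
\begin{equation} \label{eq:moments}
\int g_0 u_j u_l = \delta_{jl}, \qquad \int g_1 u_j u_l = 0, \qquad \int g_1 u_0 u_j = \delta_{j1}.
\end{equation}

For $\xi \neq 0$, let $e(x,\xi)$ be the scattering solution at energy $\xi^2$. It equals $\re^{\ri \xi x} + \mathsf r(\xi) \re^{-\ri \xi x}$ on the incoming side of the well, and $\mathsf t(\xi) \re^{\ri \xi x}$ on the other side. We have $|\mathsf r|, |\mathsf t| \le 1$, and solving across the well from the outgoing side shows that $|e| \le 2$ everywhere. The transfer matrix of the well is $1 + O(\xi^2)$. Matching values and derivatives gives $\mathsf t = 1 + \mathsf r + O(\xi)$ and $\mathsf t = 1 - \mathsf r + O(\xi)$. So, as $\xi \to 0$, we have $\mathsf t \to 1$, $\mathsf r \to 0$, and $e(\cdot, \xi) \to u_0$ locally uniformly.

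\medskip
\underline{Step 2: scaling.} For $\kappa \ge 1$, set $u_{j,\kappa}(x) := \kappa^{1/2} u_j(\kappa x)$ and
\[
(\Phi_\kappa \psi)(x) := \frac{1}{\sqrt{2\pi}} \int_\R e(\kappa x, \xi/\kappa) \widehat \psi(\xi) \rd \xi .
\]
By the eigenfunction expansion on the line (see {\em e.g.}~\cite{DT}), the map $\widetilde \Phi_\kappa (\psi, v) := \Phi_\kappa \psi + v_1 u_{1,\kappa} + v_2 u_{2,\kappa}$ is unitary from $L^2(\R) \oplus \C^2$ to $L^2(\R)$. It transforms $-\partial_x^2 + \kappa^2 U(\kappa x)$ into $-\partial_x^2 \oplus \diag(-\kappa^2 \eta_1^2, -\kappa^2 \eta_2^2)$. Uniformly for $\| \psi \|_{H^1(\R)} \le 1$, we have as $\kappa \to \infty$
\begin{gather}
\| \Phi_\kappa \psi \|_{\infty} = O(1), \qquad \sup_{|x| \le 2} \left| (\Phi_\kappa \psi)(x/\kappa) - u_0(x) \psi(0) \right| = o(1), \label{eq:Phi1} \\
\| \Phi_\kappa \psi - \psi \|_{L^2} = o(1). \label{eq:Phi2}
\end{gather}
The bounds~\eqref{eq:Phi1} follow from the Cauchy--Schwarz inequality and dominated convergence. For~\eqref{eq:Phi2}, the region $|x| \le 1/\kappa$ contributes $O(\kappa^{-1/2})$. By Plancherel's theorem, the rest is bounded by a multiple of $\sup_\xi (|\mathsf t(\xi/\kappa) - 1| + |\mathsf r(\xi/\kappa)|)(1 + \xi^2)^{-1/2}$, which tends to $0$.

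We let $\kappa \to \infty$ along a sequence such that
\[
p := \kappa \eta_1 \in 2 \pi \N, \qquad {\rm dist}(\kappa \eta_2, 2 \pi \Z) \ge \pi/2.
\]
It exists because the multiples of $\eta_2/\eta_1 \in (0,1)$ visit $[\frac14, \frac34] + \Z$ infinitely often.

\medskip
\underline{Step 3: the coupling.} Fix $\tau \neq 0$ with $\tau c_t \le 0$ for all $t$. Set $\varphi(y) := \sqrt2 \cos(py)$ and
\[
W_t(x,y) := \kappa^2 U(\kappa x) + \tau g_0(\kappa x) + |\tau c_t|^{1/2} \kappa^{1/2} g_1(\kappa x) f(y) \varphi(y).
\]
Conjugating $-\Delta + W_t$ by $\widetilde \Phi_\kappa$ in the variable $x$ gives an operator on $L^2(\R \times \TT) \oplus L^2(\TT, \C^2)$ as in Lemma~\ref{lem:schur}, with $A = -\Delta$ and $\cV = H^1$. By~\eqref{eq:moments}, and by~\eqref{eq:Phi1} applied for each $y$, we have $Y = O(\kappa^{-1/2})$ and
\[
D = \bigoplus_{j=1,2} \left( -\partial_y^2 - \kappa^2 \eta_j^2 + \tau \right), \qquad C \psi = |\tau c_t|^{1/2} \begin{pmatrix} f \varphi \, \psi(0, \cdot) \\ 0 \end{pmatrix} + o(1) \| \psi \|_{H^1}.
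\]
The kernel of $D - \tau$ is spanned by $\varphi$ and $\varphi^\perp := \sqrt2 \sin(py)$ in the first component. By our choice of $\kappa$, its other eigenvalues have modulus at least $\kappa$. In addition, $\varphi^2 f \to f$ and $\varphi^\perp \varphi f \to 0$ in $H^{-1/2}(\TT)$. With the trace theorem, we get
\[
\| R(D) \| \le |\tau|^{-1} + o(1), \qquad C^* R(D) C = \frac{-\tau c_t}{\tau - \ri} [\delta_0 \otimes f] + o(1).
\]
Let $R_t$ be the resolvent of $-\Delta + c_t [\delta_0 \otimes f]$ at $\ri$. Lemma~\ref{lem:schur} gives
\[
R(-\Delta + W_t) = \Phi_\kappa R_t \Phi_\kappa^* + O(|\tau|^{-1/2}) + o(1).
\]
Both $R_t$ and $R_t^*$ are bounded from $L^2$ to $H^1$, so $\Phi_\kappa R_t \Phi_\kappa^* \to R_t$ by~\eqref{eq:Phi2}. We conclude by choosing first $|\tau|$ large, then $\kappa$ large.
\end{proof}

\subsection{From one cross-section to all compact operators}

\begin{lemma} \label{lem:channel}
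Property $(P_d)$ implies Theorem~\ref{th:imitate} on $\R \times \TT^{d-1}$ and on $\TT^d$.
\end{lemma}

\begin{proof}
\underline{Step 1: several cross-sections.} Let $x_1, \dots, x_N \in \XX$ be distinct, and let $f$ and $c_j$ be as in $(P_d)$. We claim that $A^\infty := -\Delta + \sum_j c_{j,t} [\delta_{x_j} \otimes f]$ is attainable.

Take $r$ so small that the intervals $|x - x_j| \le 4r$ are disjoint and embedded in $\XX$, and identify them with intervals of $\R$. By $(P_d)$, there are loops $A_j^k = -\Delta + W^k_j$ on $\R \times \Gamma$, with $W_j^k$ supported in $|x - x_j| \le r$, which converge to $A_j^\infty := -\Delta + c_{j,t}[\delta_{x_j} \otimes f]$. On $\Omega$, set $A^k := -\Delta + \sum_j W_j^k$ and $A_0^k = A_0^\infty := -\Delta$. Choose smooth functions of $x$ with $\sum_{j=0}^N \chi_j^2 = 1$, where for $j \ge 1$, $\chi_j = 1$ on $|x - x_j| \le 2r$ and $\chi_j = 0$ on $|x - x_j| \ge 3r$. For $k \le \infty$ and $z = \ri s$ with $s \ge 1$,
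\[
(A^k - z) \sum_{j=0}^N \chi_j (A_j^k - z)^{-1} \chi_j = 1 + \cE^k, \qquad \cE^k := \sum_{j=0}^N [-\Delta, \chi_j] (A_j^k - z)^{-1} \chi_j .
\]
If $(-\Delta - z) u = g$ on the support of a cut-off $\zeta$, then $\| \nabla (\zeta u) \|^2 = {\rm Re} \bra \zeta^2 u, g \ket + \| u \nabla \zeta \|^2$. The commutators are supported away from the perturbations, so
\[
\| [-\Delta, \chi_j] u \|^2 \le {\rm const} \cdot \left( \| u \|^2 + \| u \| \, \| g \| \right).
\]
Taking $u = (A_j^k - z)^{-1} g$ gives $\| \cE^k \| \le 1/2$ for some large $s$ independent of $k$. Taking for $u$ the difference of two such functions, for which the right-hand side vanishes near ${\rm supp}\, \nabla \chi_j$, gives $\cE^k \to \cE^\infty$. Inverting $1 + \cE^k$ proves that $A^k \to A^\infty$.

\medskip
\underline{Step 2: operators which are local in $x$.} Let $\cS$ be the set of norm-continuous loops $B_t$ of bounded self-adjoint operators such that $-\Delta + B_t$ is attainable. It is closed under uniform limits. It is also closed under sums. Indeed, if $B, B' \in \cS$ and $-\Delta + W^k \to -\Delta + B$, then by Lemma~\ref{lem:bounded} the loops $-\Delta + B' + W^k$ are attainable and converge to $-\Delta + B' + B$.

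Let $w(x)$ be real, bounded and compactly supported. Split its support into cells of length at most $\eps$, pick a point $x_j$ in each, and let $w_j$ be the integral of $w$ over that cell. Then
\[
\forall u \in H^1(\XX), \quad \Big| \int w |u|^2 - \sum_j w_j |u(x_j)|^2 \Big| \le \eps \| w \|_\infty \| u \|_{H^1}^2.
\]
So $\sum_j c_t w_j [\delta_{x_j} \otimes f] \to c_t w \otimes [f]$ in the norm of maps $H^1 \to H^{-1}$. The corresponding resolvents converge, and Step 1 gives $c_t w \otimes [f] \in \cS$. Splitting $c$ into positive and negative parts and polarising, we obtain
\begin{equation} \label{eq:fibre}
c_t \, w(x) \otimes \left( |f_1\ket\bra f_2| + |f_2\ket\bra f_1| \right) \in \cS
\end{equation}
for all continuous real $c$ and all real trigonometric polynomials $f_1, f_2$.

\medskip
\underline{Step 3: non-locality in $x$.} Let $(e_l)$ be a real orthonormal Fourier basis of $L^2(\Gamma)$. Let $S = (x_0, x_0 + \ell)$ be a bounded interval with $\overline S \neq \XX$, and let $F = \sum_{l \le N} F_l(x) e_l(y)$ with $F_l \in C_0^\infty(S, \R)$. Such functions are dense in $L^2(\Omega, \R)$. Compressing $K_t$ to finite dimensional spaces of them, we see that $K_t$ is a uniform limit of finite sums of loops $c_t [F]$, with $c$ of constant sign. So it is enough to prove that $c_t [F] \in \cS$.

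We use a high transverse mode as a wire. Let $e$ be a further basis vector, with $-\Delta_\Gamma e = \gamma e$. Take $\tau \neq 0$ with $\tau c_t \le 0$, take $p \in (\pi/\ell) \N$, and set $\varphi(x) := \sqrt{2/\ell} \sin(p(x - x_0)) \1_S(x)$. By~\eqref{eq:fibre}, $\cS$ contains
\[
B_t := (\tau - p^2 - \gamma) \1_S \otimes [e] + |\tau c_t|^{1/2} \sum_{l \le N} \ell \varphi F_l \otimes \left( |e\ket\bra e_l| + |e_l\ket\bra e| \right).
\]
We apply Lemma~\ref{lem:schur} to $-\Delta + B_t$, with $\cH_2 = L^2(\XX) \otimes e$, $\cH_1 = \cH_2^\perp$, $Y = 0$ and $K = c_t [F]$. Here
\[
D = -\partial_x^2 + \gamma \1_{\XX \setminus S} + (\tau - p^2) \1_S, \qquad C^* u = |\tau c_t|^{1/2} \ell \varphi u F,
\]
and $\| C \|$ is bounded independently of $\gamma$ and $p$. As $\gamma \to \infty$, $R(D)$ converges in norm to the resolvent of $-\partial_x^2 + \tau - p^2$ on $S$ with Dirichlet conditions, extended by $0$. As $p \to \infty$, the latter is $(\tau - \ri)^{-1} [\varphi] + o(1)$. Moreover, $\ell \varphi^2 F \to F$ in $H^{-1}(\Omega)$. So, in these successive limits,
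\[
\| R(D) \| \to |\tau - \ri|^{-1}, \qquad C^* R(D) C \to \frac{-\tau c_t}{\tau - \ri} [F].
\]
Finally, $\cH_2$ reduces $-\Delta + c_t[F]$, whose resolvent has norm at most $1/\gamma$ there. Choosing $|\tau|$, then $p$, then $\gamma$ large makes $R(-\Delta + B_t)$ arbitrarily close to $R(-\Delta + c_t [F])$.
\end{proof}

\subsection{Raising the dimension}

\begin{lemma} \label{lem:sheet}
Let $d \ge 3$. If Theorem~\ref{th:imitate} holds on $\Gamma = \TT^{d-1}$, then $(P_d)$ holds.
\end{lemma}

\begin{proof}
We insert at $x = 0$ a layer which carries a copy of $-\Delta_\Gamma$. For $m > 0$, write the elements of $L^2(\R) \oplus \C$ as $(\psi, \sqrt m u)$, and let $h_m \ge 0$ be the operator with form $\int_{\R \setminus \{0\}} |\psi'|^2 + m^{-1} \sum_\pm |\psi(0^\pm) - u|^2$. The equation $(h_m - z)(\psi, \sqrt m u) = (F, g)$ means that $-\psi'' - z \psi = F$ for $x \neq 0$, and
\begin{equation} \label{eq:layer}
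\psi(0^\pm) - u = \pm m \psi'(0^\pm), \qquad \psi'(0^-) - \psi'(0^+) - z m u = \sqrt m g.
\end{equation}
For $B$ bounded and self-adjoint on $L^2(\Gamma)$, we define on $L^2(\R \times \Gamma) \oplus L^2(\Gamma)$
\[
L_m(B) := h_m \otimes 1 + 1 \otimes (-\Delta_\Gamma) + (0 \oplus B).
\]
Let $R_t$ be the resolvent of $-\Delta + c_t [\delta_0 \otimes f]$ at $\ri$. We may assume $f \neq 0$.

\medskip
\underline{Step 1: a light layer.} We claim that $R(L_m(m^{-1} c_t [f])) \to R_t \oplus 0$ as $m \to 0$. On a Fourier mode of $\Gamma$ with eigenvalue $\gamma$, we have to solve~\eqref{eq:layer} with $z = \pm \ri - \gamma$. On each half-line, $\psi$ is the Dirichlet solution plus $\psi(0^\pm) \re^{-\sqrt{-z} |x|}$. So~\eqref{eq:layer} is a linear system for $(\psi(0^+), \psi(0^-), u)$, with data $F$ and $g' := \sqrt m g$. It is continuous in $m$ and invertible at $m = 0$, where its solution is $\psi = (-\partial_x^2 - z)^{-1}(F + g' \delta_0)$ and $u = \psi(0)$. High modes contribute $O(1/\gamma)$ to the resolvents, and $f$ has finitely many modes. With $\xi_m := (0, m^{-1/2} f)$ and $\xi := \delta_0 \otimes f$, we deduce that
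\begin{align*}
(L_m(0) \mp \ri)^{-1} & \to (-\Delta \mp \ri)^{-1} \oplus 0, \\
(L_m(0) \mp \ri)^{-1} \xi_m & \to \left( (-\Delta \mp \ri)^{-1} \xi, 0 \right), \\
\bra \xi_m, R(L_m(0)) \xi_m \ket & \to \bra \xi, R(-\Delta) \xi \ket \notin \R.
\end{align*}
The claim follows from the resolvent formula for the rank one perturbation $L_m(0) + c_t [\xi_m]$.

\medskip
\underline{Step 2: a potential in the layer.} Fix $m$. By assumption, there are local potentials $q^k$ on $\Gamma$ with $-\Delta_\Gamma + q^k \to -\Delta_\Gamma + m^{-1} c_t [f]$. In block form,
\[
L_m(B) = \begin{pmatrix} A & C^* \\ C & -\Delta_\Gamma + B + 2 m^{-2} \end{pmatrix}, \qquad C \psi = -m^{-3/2} \left( \psi(0^+, \cdot) + \psi(0^-, \cdot) \right),
\]
where $A \ge 0$ is a Robin Laplacian on the two half channels. We use~\eqref{eq:schur} with the two blocks exchanged. It expresses $R(L_m(B))$ as a fixed continuous affine function of $R(-\Delta_\Gamma + B + \Sigma)$, where $\Sigma := 2m^{-2} - C R(A) C^*$ is bounded and ${\rm Im}\, \Sigma \le 0$. So $L_m(q^k) \to L_m(m^{-1} c_t [f])$ by Lemma~\ref{lem:bounded}.

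\medskip
\underline{Step 3: making the layer with a potential.} Fix $m$ and $q = q^k$. Let $S_0 := [-\eps, \eps]$ and $S_\pm := \pm [\eps, 2 \eps]$. Smoothing the step function with values $m/(2\eps)$ on $S_0$ and $\eps/m$ on $S_\pm$, we find smooth functions $\rho = \rho_\eps > 0$, equal to $1$ for $|x| \ge 2 \eps$, such that as $\eps \to 0$,
\[
\int_{S_0} \rho \to m, \qquad \int_{S_0} \rho^{-1} \to 0, \qquad \int_{S_\pm} \rho \to 0, \qquad \int_{S_\pm} \rho^{-1} \to m.
\]
The operator $A_\eps := -\partial_x^2 + (\sqrt \rho)''/\sqrt \rho$ satisfies $A_\eps (\sqrt \rho w) = -\rho^{-1/2} (\rho w')'$, so $A_\eps \ge 0$. Let $\phi_\eps$ be $\1_{S_0} \sqrt \rho$ normalised in $L^2$, and define the contraction $Q F := (\1_{|x| > 2\eps} F, \bra \phi_\eps, F \ket)$. We claim that, for $z \notin \R$,
\begin{equation} \label{eq:layer_limit}
\left\| (A_\eps - z)^{-1} - Q^* (h_m - z)^{-1} Q \right\| \to 0.
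\end{equation}

Let $\|F\| = 1$, and write $\psi = \sqrt \rho w = (A_\eps - z)^{-1} F$. Then $\int \rho |w'|^2$ and the $H^2$ norm of $\psi$ on $\{|x| > 2 \eps\}$ are $O(1)$, and $-(\rho w')' = \sqrt \rho (z \psi + F)$. By the Cauchy--Schwarz inequality, $w$ is bounded, $w$ varies by $o(1)$ on $S_0$, and $\rho w'$ varies by $o(1)$ on $S_\pm$. Set $u := w(0)$. Integrating $w'$ over $S_\pm$ and $(\rho w')'$ over $S_0$ gives
\begin{gather*}
\psi(\pm 2 \eps) - u = \pm m \psi'(\pm 2 \eps) + o(1), \\
\psi'(-2\eps) - \psi'(2 \eps) - z m u = \sqrt m \bra \phi_\eps, F \ket + o(1).
\end{gather*}
These are the conditions~\eqref{eq:layer} up to $o(1)$. Also, $\psi = \sqrt m u \phi_\eps + o(1)$ in $L^2(-2\eps, 2\eps)$. As in Lemma~\ref{lem:point}, we continue $\psi$ affinely from $\pm 2 \eps$ to $0^\pm$, and correct it by $o(1)$ in $H^2(\R \setminus \{0\})$. This gives $\Psi$ in the domain of $h_m$, with $(h_m - z) \Psi = QF + o(1)$ and $Q^* \Psi = \psi + o(1)$. So~\eqref{eq:layer_limit} holds.

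Set $\cA := A_\eps - \Delta_\Gamma$. We apply~\eqref{eq:layer_limit} to each Fourier mode of $\Gamma$, and bound the high modes by $O(1/\gamma)$. This gives $R(\cA) = Q^* R(L_m(0)) Q + o(1)$. The potential $W := \1_{S_0}(x) q_t(y)$ satisfies $Q W Q^* = 0 \oplus q_t$, so the resolvent identity yields
\[
(1 + R(\cA) W) \, Q^* R(L_m(q)) Q = R(\cA) + o(1).
\]
Multiplying by the uniformly bounded operator $(1 + R(\cA) W)^{-1} = 1 - R(\cA + W) W$, we get $R(\cA + W) = Q^* R(L_m(q)) Q + o(1)$. Here $\cA + W$ is a Schr\"odinger operator, with a local potential supported in $|x| \le 2\eps$.

Finally, $Q^* (R_t \oplus 0) Q \to R_t$ as $\eps \to 0$, since $R_t$ and $R_t^*$ are bounded from $L^2$ to $H^1$. We conclude by choosing $m$ small, then $k$ large, then $\eps$ small.
\end{proof}

This completes the proof of Theorem~\ref{th:imitate}.

\subsection{Proof of Theorem~\ref{th:diagram}}

Let $\Omega = \R \times \Gamma$, let $(\lambda_j)$ be a diagram of flow $\nu$, and let $H_t$ be any junction. Fix $E_0 \in I$ and
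\[
I \Subset I' = [\alpha', \beta'] \Subset I'' = [\alpha'', \beta''] \subset (a,b).
\]
Let $(\mu_j)$ be a labelling of $H_t$ on $I''$. Choose $N_0$ so that, for $t \in [0,1]$,
\[
\lambda_{-N_0}(t) \le \alpha', \quad \lambda_{N_0}(t) \ge \beta', \quad \mu_{-N_0}(t) = \alpha'', \quad \mu_{N_0}(t) = \beta''.
\]
We modify $H_t$ in four steps, each of which adds a norm-continuous loop of real self-adjoint finite rank operators. After each step, we call $M_t$ the current loop and $(\mu_j)$ its labelling.

\medskip
\underline{Step 1: a supply of eigenvalues.} Set $N := 2 N_0$. Let $\theta : \R \to [0,1]$ be continuous, with $\theta = 0$ on $(-\infty, \beta'']$ and $\theta = 1$ on $[\beta'' + 1, \infty)$. The operators $(1 - \theta(H_t))(1 - \Delta)$ are uniformly bounded. So, using rapidly oscillating functions, we find a space $Z$ of dimension $2N$, spanned by real functions in $C_0^\infty(\Omega)$, on which $\| (1 - \theta(H_t)) \phi \| \le \frac12 \| \phi \|$ for all $t$. The space $\theta(H_t) Z$ has dimension $2N$, lies in $H^2 \cap \Ran \1_{(\beta'', \infty)}(H_t)$, and varies continuously in $H^2$. Let $P_t$ be the orthogonal projection on it, and set
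\[
M_t := (1 - P_t) H_t (1 - P_t) + E_0 P_t.
\]
This operator equals $H_t$ on $\Ran \1_{(-\infty, \beta'']}(H_t)$, equals $E_0$ on $\Ran P_t$, and is at least $\beta''$ on the orthogonal complement of these two spaces. In $(\alpha'', \beta'')$, we have thus only added $2N$ eigenvalues equal to $E_0$. A labelling of $M_t$ is $\min \{ \mu_{j+N}, \max \{ E_0, \mu_{j-N} \} \}$. It has flow $\nu$, and it equals $E_0$ for $|j| \le N_0$ and $t \in [0,1]$.

\medskip
\underline{Step 2: simple eigenvalues.} On a short arc of $\TT$, the part of $M_t$ in a suitable interval slightly larger than $I''$ is described, in a continuous real frame, by a path of real symmetric matrices. The matrices with a multiple eigenvalue form an algebraic set of codimension two (von Neumann--Wigner). So an arbitrarily small perturbation, cut off in $t$, makes the spectrum in $I''$ simple on a slightly shorter closed arc. This property is stable under small perturbations, so we can treat finitely many arcs in turn. We obtain a loop with simple spectrum in $I''$, such that
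\begin{equation} \label{eq:supply}
\mu_j(t) \in I' \quad \text{for } |j| \le N_0 \text{ and } t \in [0,1].
\end{equation}

\medskip
\underline{Step 3: moving the eigenvalues.} Let $\widehat \lambda_j := \min \{ \beta', \max \{ \alpha', \lambda_j \} \}$. Let $\zeta$ be continuous with values in $[0,1]$, compactly supported in $(\alpha'', \beta'')$ and equal to $1$ on $I'$. When $\mu_j(t) \in (\alpha'', \beta'')$, let $P_j(t)$ be its rank one eigenprojection. We add to $M_t$ the operator
\[
\sum_j \zeta(\mu_j(t)) \left( \widehat \lambda_j(t) - \mu_j(t) \right) P_j(t).
\]
It is continuous in $t$. It is $1$-periodic because $(\lambda_j)$ and $(\mu_j)$ have the same flow, and this is the only place where we use $w = \nu$. Let $t \in [0,1]$. By~\eqref{eq:supply}, the eigenvalue $\mu_j$ is moved to $\widehat \lambda_j$ if $|j| \le N_0$. If $j > N_0$, then $\mu_j \ge \alpha'$ and $\widehat \lambda_j = \beta'$, so it ends up in $[\beta', \infty)$. Likewise, it ends up in $(-\infty, \alpha']$ if $j < -N_0$. The eigenvalues of the new loop in $I$ are therefore exactly those of the diagram.

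\medskip
\underline{Step 4: transversality.} It remains to arrange condition (ii) of Lemma~\ref{lem:tuning}, which we do by a conjugation. Let $\Pi_t := \1_{I'}(M_t)$. The set $\cE$ of unit vectors in $\bigcup_t \Ran \Pi_t$ is relatively compact, since $\Pi_t = \zeta(M_t) \Pi_t$ and $\zeta(M_t)$ is a continuous loop of compact operators. So there are real orthonormal $f_1, \dots, f_m \in C_0^\infty(\Omega)$ such that $v(\psi) := (\bra f_j, \psi \ket)_j \in \C^m$ satisfies $|v(\psi)| \ge \frac12$ on $\cE$.

Take real orthonormal $\phi_1, \dots, \phi_m \in C_0^\infty(\Omega)$ whose products $\phi_j \phi_l$, $j \le l$, are linearly independent. For instance, orthonormalise the functions $x^{2^j} \chi(x)$, with $\chi$ a bump function. There is then a linear map $S \mapsto W_S$, from real symmetric matrices to the real span of these products, with $\bra \phi_j, W_S \phi_l \ket = S_{jl}$. Let $\phi_j^X$ and $W_S^X$ be the translates by a large $X$ in the variable $x$. Let $O$ be the real unitary involution which exchanges $f_j$ and $\phi_j^X$ for all $j$, and is the identity on the orthogonal complement. On the union of the supports of the $\phi_j^X$, we have $O \psi = \sum_j v_j(\psi) \phi_j^X + o(1)$ in $L^2$ as $X \to \infty$, uniformly on $\cE$. Hence
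\[
\forall \psi, \psi' \in \cE, \quad \bra O \psi, W_S^X O \psi' \ket = \bra v(\psi), S v(\psi') \ket + o(1) \| S \|.
\]
Every real self-adjoint $A$ on $\Ran \Pi_t$ equals $v^* S v$ for some real symmetric $S$, linear in $A$, with $\| S \| \le 4 \| A \|$. So, for $X$ large, the map $S \mapsto \Pi_t O W_S^X O \Pi_t$ is onto for all $t$. In other words, $O M_t O$ satisfies condition (ii). It has the same spectrum as $M_t$. It differs from $M_t$ by a continuous loop of finite rank operators, because $O - 1$ has finite rank and range in $C_0^\infty(\Omega)$.

\medskip
We now have a loop $M_t = H_t + K_t$, with $K_t$ as in Theorem~\ref{th:imitate}, which has the prescribed eigenvalues in $I$ and satisfies condition (ii). By Theorem~\ref{th:imitate} and Lemma~\ref{lem:bounded}, it is a limit of junctions $H_t + W^k_t$. Lemma~\ref{lem:tuning} then gives a junction which realises the diagram on $I$. \qed

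\subsection{Concluding remarks}

Our junction potentials are in general very large, and we give no bound on their size. The interval $I$ is an arbitrary compact part of the gap, but we do not control the spectrum up to the band edges. Finally, the potentials depend on $t$, as is natural for pumps and dislocations. When $t$ is a Bloch quasi-momentum, as for the two-dimensional materials also discussed in~\cite{Gon22}, one would ask for a potential independent of $t$. Our theorems do not address this question.

\end{document}
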